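\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Web}{\mathrm{Web}(\SL_n^{-})}
\newcommand{\Poly}{\mathrm{PolyWeb}(\GL_n)}
\newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Rep}{\mathrm{Rep}}

\title{\Large Triangle presentations, webs, and Vandermonde's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of C.~Jones attaches a fiber functor on $\Web$ to every triangle
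presentation of type $\tilde{\mathrm A}_{n-1}$ and order $q$, over fields whose
characteristic $p$ divides $q-1$ and is at least $n-1$. We give a short proof
which does not need the bound on $p$. The rungs of a web act as raising and
lowering operators on a disjoint union of subspace lattices, and each matrix
entry of a square switch relation is an instance of Vandermonde's identity.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a simple explanation of why triangle
presentations produce fiber functors on categories of webs. A \emph{triangle
presentation} is a set of triples of subspaces of a finite projective geometry,
subject to six axioms. These axioms were found in \cite{CMSZ,Car} in order to
describe the groups with a type-rotating, simply transitive action on the
vertices of an $\tilde{\mathrm A}_{n-1}$ building. Building on work of Vaes and
Valvekens for $n=3$ \cite{VV}, Jones \cite{Jon} used the triples as structure
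constants for trivalent vertices, and proved that they satisfy the relations of
the web category $\Web$ modulo suitable primes.

By a \emph{fiber functor} we mean a linear monoidal functor, not required to be
braided, to the category $\Vect$ of finite dimensional vector spaces. We prove
the following.

\medskip

\noindent(\textbf{Theorem} \ref{main}) Let $\cT$ be a triangle presentation of
type $\tilde{\mathrm A}_{n-1}$ and order $q$, with group $\Gamma$, and let
$\Bbbk$ be a field of characteristic $p$ with $q\equiv1$ mod $p$. Then Jones's
maps define a monoidal functor $\Web\to\Vect(\Gamma)$, and hence a fiber functor
on $\Web$. For $n$ odd and $\Bbbk$ algebraically closed, it extends to the
category $\Tilt(\SL_n)$ of tilting modules.

\medskip

With the additional hypothesis $p\ge n-1$, this is \cite[Theorem 4.2]{Jon}.
McGovern \cite{McG} extended that theorem to buildings without a group action,
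under the same hypothesis. We do not know of an earlier proof for $p<n-1$.

The difficulty lies in the square switch relations. The proof in \cite{Jon} has
three stages. Special squares with rungs labeled $1$ are checked by a case
analysis. Thicker rungs are then reached by a diagrammatic induction, following
\cite{CKM,Big}; this divides by the rung labels, which is the reason for the
bound on $p$. Rungs labeled $n-1$ are treated separately.

We replace all three stages by one observation. The triangle presentation defines
a partial product on subspaces, and a rung moves a factor from one strand to the
other, taking $u\otimes rv$ to $ur\otimes v$. These moves order the set of pairs
of subspaces, and \emph{every connected component of this poset is the lattice of
subspaces of a single subspace} (Lemma \ref{blocks}). A square therefore counts
the subspaces below an intersection or above a span, and both square switch
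relations, for all labels at once, become
\[
\binom{i}{\ell}=\sum_t\binom{i-j}{t}\binom{j}{\ell-t}.
\]

Several ingredients are borrowed. That the sixth axiom expresses associativity
was observed in \cite[Proposition 2.5, Remark 3.7]{Jon}. Our partial product is
modeled on the germs of Garside theory, and our minimal pairs on its greedy
normal forms \cite{Bes,DDGKM}. For the relation of type $\tilde{\mathrm A}$
buildings to modular lattices and Garside structures, see \cite{Hir,HH}. Rungs
were identified with divided powers in \cite{CKM}, and realizing divided powers
by counting subspaces goes back at least to \cite{BLM}. Webs are evaluated by
means of configurations in buildings in \cite{FKK}. We need no results from
these papers. Apart from two textbook facts about projective geometries, we quote
only results of \cite{BEEO,Don}, which serve to compare different descriptions of
the source category and do not involve triangle presentations.

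The paper is arranged as follows. Section \ref{prelims} recalls triangle
presentations and introduces the partial product. Section \ref{categories} lists
the web relations. In Section \ref{functor} we define the functor, prove the
theorem, and obtain a closed formula for the image of every crossing.

\section{Preliminaries: Projective geometry and triangle presentations}
\label{prelims}

\subsection{Finite projective geometry}

Fix a finite projective geometry of order $q$ and algebraic dimension $n\ge3$.
Thus we have either a projective plane of order $q$, or the geometry of linear
subspaces of $\mathbb F_q^n$. All dimensions are algebraic, so points have
dimension $1$. Let $L$ be the lattice of all subspaces, with inclusion $\le$,
intersection $\wedge$ and span $\vee$. It includes the empty subspace $\bot$ and
the whole space $\top$. We write $\Pi=L\setminus\{\bot,\top\}$, and $\Pi_a$ for
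the set of elements of $L$ of dimension $a$.

Fix also a field $\Bbbk$ of characteristic $p$ with $q\equiv1$ mod $p$. For
integers $m$ and $\ell$, let $\binom m\ell$ be the coefficient of $\xi^\ell$ in
the power series $(1+\xi)^m$. We use two standard facts (see \cite{Moo}).

\begin{enumerate}
\item[(G1)] $\dim(x\wedge y)+\dim(x\vee y)=\dim x+\dim y$.
\item[(G2)] Let $x\le y$ and $m=\dim y-\dim x$. The number of subspaces in the
interval $[x,y]$ of dimension $\dim x+\ell$ equals $\binom m\ell$ in $\Bbbk$. So
does the number of those of dimension $\dim y-\ell$.
\end{enumerate}

\noindent Indeed, both numbers in (G2) are given by the Gaussian binomial
coefficient. This is a polynomial in $q$ with integer coefficients whose value at
$1$ is $\binom m\ell$, so (G2) holds however small $p$ is.

\subsection{Triangle presentations}

\begin{defn}[\cite{Car}]\label{tridefn}
Let $\sigma$ be an involution of $\Pi$ with $\dim\sigma(u)=n-\dim u$. A
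\emph{triangle presentation of type $\tilde{\mathrm A}_{n-1}$} is a set
$\cT\subseteq\Pi^3$ with the following properties.
\begin{enumerate}
\item A pair $(u,v)\in\Pi^2$ begins a triple of $\cT$ exactly when $v<\sigma(u)$
or $v>\sigma(u)$.
\item $\cT$ is closed under cyclic rotation.
\item The dimensions in each triple add up to a multiple of $n$.
\item A triple of $\cT$ is determined by its first two entries.
\item $\cT$ is closed under $(u,v,w)\mapsto(\sigma(w),\sigma(v),\sigma(u))$.
\item Suppose that $(u,v,y),(w,x,\sigma(y))\in\cT$, with $\dim u+\dim v<n$ and
$\dim w+\dim x<n$. Then $(x,u,z),(v,w,\sigma(z))\in\cT$ for a unique $z$.
\end{enumerate}
Its group $\Gamma$ is generated by $\Pi$, with relations $u\sigma(u)=1$ for
$u\in\Pi$ and $uvw=1$ for $(u,v,w)\in\cT$.
\end{defn}

Extend $\sigma$ to $L$ by exchanging $\bot$ and $\top$. Let $\cS\subseteq L^3$
consist of the triples of $\cT$ whose dimensions add up to $n$, together with the
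cyclic rotations of $(\bot,u,\sigma(u))$ for all $u\in L$. We define a partial
product on $L$ by
\[
uv=w\quad\Longleftrightarrow\quad (u,v,\sigma(w))\in\cS.
\]
Dimensions add under this product, and the added triples say that
$\bot u=u=u\bot$ and $u\,\sigma(u)=\top$. From now on juxtaposition always means
this product, and an equation includes the assertion that its terms are defined.

\begin{lem}\label{product}
The partial product is single valued, and has the following properties.
\begin{enumerate}
\item[(a)] The product $uv$ is defined if and only if $v\le\sigma(u)$.
\item[(b)] The equation $uv=w$ can be solved for $v$ if and only if $u\le w$, and
for $u$ if and only if $\sigma(w)\le\sigma(v)$. The solutions are unique.
\item[(c)] If one of $(uv)w$ and $u(vw)$ is defined, then $(uv)w=u(vw)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By axiom 3, a triple $(u,v,w)\in\cT$ lies in $\cS$ exactly when
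$\dim v<\dim\sigma(u)$. So by axioms 1 and 4, the triples of $\cS\cap\cT$ begin
with the pairs $(u,v)\in\Pi^2$ such that $v<\sigma(u)$, once each. The other
pairs with $v\le\sigma(u)$ are those with $u=\bot$, $v=\bot$ or $v=\sigma(u)$.
The added triples begin with exactly these pairs, again once each.

(b) Since $\cS$ is closed under rotation, $uv=w$ is equivalent to
$\sigma(w)u=\sigma(v)$ and also to $v\,\sigma(w)=\sigma(u)$. Now apply (a).

(c) We may assume $u,v,w\ne\bot$. By rotation, the equations $(uv)w=\sigma(x)$
and $u(vw)=\sigma(x)$ can be written as
\[
wx=\sigma(uv)\qquad\text{and}\qquad xu=\sigma(vw),
\]
and we must show that these are equivalent. If $x=\bot$, both say that
$(u,v,w)\in\cS$. Otherwise, either equation makes the dimensions of $u,v,w,x$
four positive integers with sum $n$. Any two of them then add up to less than
$n$, so all four products are given by triples of $\cT$. Axiom 6 now says that
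the first equation implies the second. Applied to $v,w,x,u$ in place of
$u,v,w,x$, it gives the converse.
\end{proof}

\section{Categories and relations}\label{categories}

This section contains no new results. The proof of the theorem consists in
checking relations \eqref{assoc}--\eqref{zigzag}.

\subsection{Polynomial $\GL_n$ webs}

The strict $\Bbbk$-linear monoidal category $\Poly$ is generated by objects
$1,\dots,n$ and by the \emph{merges} and \emph{splits}
\[
\mu_{a,b}=
\begin{tikzpicture}[scale=0.6,baseline=-.1cm]
\draw (0,0.8) node[above]{$a+b$}--(0,0);
\draw (-0.7,-0.7) node[below]{$a$}--(0,0)--(0.7,-0.7) node[below]{$b$};
\end{tikzpicture}
\colon a\otimes b\to a+b,
\qquad
\delta_{a,b}=
\begin{tikzpicture}[scale=0.6,baseline=-.1cm]
\draw (0,-0.8) node[below]{$a+b$}--(0,0);
\draw (-0.7,0.7) node[above]{$a$}--(0,0)--(0.7,0.7) node[above]{$b$};
\end{tikzpicture}
\colon a+b\to a\otimes b.
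\]
The label $0$ stands for the unit object, and a merge or split with a leg labeled
$0$ is an identity. A diagram with a label outside $\{0,\dots,n\}$ is zero. The
\emph{rungs} with source $a\otimes b$ are
\begin{align*}
E^{(c)}&=
\begin{tikzpicture}[scale=0.6,baseline=-.1cm]
\draw (-0.7,-0.8) node[below]{$a$}--(-0.7,0.8);
\draw (0.7,-0.8) node[below]{$b$}--(0.7,0.8);
\draw (0.7,-0.3)--(-0.7,0.3);
\node at (0,0.45) {$c$};
\end{tikzpicture}
=(\mu_{a,c}\otimes1_{b-c})(1_a\otimes\delta_{c,b-c}),\\
F^{(d)}&=
\begin{tikzpicture}[scale=0.6,baseline=-.1cm]
\draw (-0.7,-0.8) node[below]{$a$}--(-0.7,0.8);
\draw (0.7,-0.8) node[below]{$b$}--(0.7,0.8);
\draw (-0.7,-0.3)--(0.7,0.3);
\node at (0,0.5) {$d$};
\end{tikzpicture}
=(1_{a-d}\otimes\mu_{d,b})(\delta_{a-d,d}\otimes1_b).
\end{align*}
The defining relations are \emph{associativity} and \emph{coassociativity},
\begin{equation}\label{assoc}
\begin{aligned}
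\mu_{a+b,c}(\mu_{a,b}\otimes1_c)&=\mu_{a,b+c}(1_a\otimes\mu_{b,c}),\\
(\delta_{a,b}\otimes1_c)\delta_{a+b,c}&=(1_a\otimes\delta_{b,c})\delta_{a,b+c},
\end{aligned}
\end{equation}
the \emph{bigon relation},
\begin{equation}\label{bigon}
\mu_{a,b}\,\delta_{a,b}=\binom{a+b}{a}1_{a+b},
\end{equation}
and the \emph{square switch relations} on $a\otimes b$,
\begin{align}
E^{(c)}F^{(d)}&=\sum_{t=0}^{\min(c,d)}\binom{a-b+c-d}{t}F^{(d-t)}E^{(c-t)},
\label{sq1}\\
F^{(d)}E^{(c)}&=\sum_{t=0}^{\min(c,d)}\binom{b-a+d-c}{t}E^{(c-t)}F^{(d-t)}.
\label{sq2}
\end{align}

\subsection{The $\SL_n$ quotient}

To obtain $\Web$ one adjoins mutually inverse morphisms
$\varepsilon\colon n\to0$ and $\eta\colon0\to n$, the \emph{univalent vertices},
subject to
\begin{equation}\label{zigzag}
(\varepsilon\otimes1_a)E^{(n-a)}(1_a\otimes\eta)=1_a
=(1_a\otimes\varepsilon)F^{(n-a)}(\eta\otimes1_a).
\end{equation}

\begin{rem}\label{presentation}
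Relations \eqref{assoc}--\eqref{zigzag} are the ones listed in
\cite[Theorem 4.2]{Jon}. In that paper the category is first introduced with
crossings $\beta_{a,b}\colon a\otimes b\to b\otimes a$ as further generators. The
square switch relations are then replaced by
\begin{equation}\label{bialg}
\delta_{b,d}\,\mu_{a,c}=\sum(\mu_{i,k}\otimes\mu_{j,l})
(1_i\otimes\beta_{j,k}\otimes1_l)(\delta_{i,j}\otimes\delta_{k,l}),
\end{equation}
summed over $i+j=a$, $k+l=c$, $i+k=b$, $j+l=d$, and \eqref{zigzag} is replaced by
\begin{equation}\label{slide}
(\varepsilon\otimes1_a)\beta_{a,n}=(-1)^a\,1_a\otimes\varepsilon,\qquad
(1_a\otimes\varepsilon)\beta_{n,a}=(-1)^a\,\varepsilon\otimes1_a.
\end{equation}
The two presentations agree. Given \eqref{assoc} and \eqref{bigon}, it is shown
in \cite[Remark 4.8, Appendix A]{BEEO} that \eqref{bialg} is equivalent to
\eqref{sq1} and \eqref{sq2} together with the formula
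\begin{equation}\label{crossdef}
\beta_{a,b}=\sum_{t=0}^{\min(a,b)}(-1)^tE^{(b-t)}F^{(a-t)}.
\end{equation}
Since labels above $n$ vanish, this formula gives $\beta_{a,n}=(-1)^aE^{(n-a)}$
and $\beta_{n,a}=(-1)^aF^{(n-a)}$. Hence \eqref{slide} is equivalent to
\eqref{zigzag}.
\end{rem}

\begin{rem}\label{tilting}
If $n$ is odd and $\Bbbk$ is algebraically closed, then $\Tilt(\SL_n)$ is the
completion of $\Web$ under direct sums and summands. For completeness we recall
the argument of \cite[Remark 3.4]{Jon}, which is credited there to Ostrik.

By \cite[Theorem 4.14, Remark 4.15]{BEEO}, there is a fully faithful monoidal
functor $\Poly\to\Rep(\GL_n)$ sending $a$ to $\bigwedge^a\Bbbk^n$ and
$\beta_{a,b}$ to $(-1)^{ab}$ times the flip. As $n$ is odd, any trivialization of
$\bigwedge^n\Bbbk^n$ satisfies \eqref{slide}, so we get a monoidal functor
$\Web\to\Rep(\SL_n)$. The tilting modules are the summands of direct sums of
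objects in its image \cite{Don}, so it remains to see that it is fully faithful.

On both sides, morphisms between two objects vanish unless their label sums agree
modulo $n$. After appending copies of $n\cong0$ we may assume that the sums are
equal. Then $\SL_n$-maps and $\GL_n$-maps coincide, and it is enough to show that
every diagram $D$ between the two objects comes from $\Poly$. Relation
\eqref{slide} and its inverse move all univalent vertices to the right edge, so
that $D=(1\otimes\varepsilon^{\otimes r})f(1\otimes\eta^{\otimes r})$ with $f$ in
$\Poly$. The determinant representation is invertible, so full faithfulness gives
$f=f'\otimes1_n^{\otimes r}$ for some $f'$ in $\Poly$. Thus $D=f'$.
\end{rem}

\section{The functor}\label{functor}

Let $\Vect(\Gamma)$ be the monoidal category of finite dimensional
$\Gamma$-graded vector spaces over $\Bbbk$. Let $V_a$ be the vector space with
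basis $\Pi_a$. We place $u\in\Pi$ in degree $u\in\Gamma$, and $\bot$ and $\top$
in degree $1$. The basis vectors $\bot$ and $\top$ identify $V_0$ and $V_n$ with
$\Bbbk$, and $V_a=0$ for $a\notin\{0,\dots,n\}$. Send the object $a$ to $V_a$,
send $\varepsilon$ and $\eta$ to the identity of $\Bbbk$, and put
\begin{equation}\label{maps}
\mu_{a,b}(u\otimes v)=
\begin{cases}uv&\text{if $uv$ is defined,}\\0&\text{otherwise,}\end{cases}
\qquad\quad
\delta_{a,b}(w)=\sum_{\substack{u\in\Pi_a,\ v\in\Pi_b\\ uv=w}}u\otimes v.
\end{equation}
These are the maps of \cite[Section 4]{Jon}. They preserve degrees by the
defining relations of $\Gamma$, and $\delta_{a,b}$ is the transpose of
$\mu_{a,b}$.

To describe the rungs, define a relation on $L\times L$ by
\[
(u,v)\preceq(u',v')\quad\Longleftrightarrow\quad
u'=ur\ \text{ and }\ v=rv'\ \text{ for some }r\in L.
\]
It is a partial order, because the product is unital and associative and adds
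dimensions. The element $r$ is unique by Lemma \ref{product}(b). So if we
identify $(u,v)$ with $u\otimes v$, then $E^{(c)}$ sends $(u,v)$ to the sum of
the pairs $(u',v')\succeq(u,v)$ with $\dim u'=\dim u+c$. Its transpose $F^{(c)}$
sends $(u,v)$ to the sum of the pairs $(u',v')\preceq(u,v)$ with
$\dim u'=\dim u-c$.

Call the set of pairs above a given minimal pair a \emph{block}.

\begin{lem}\label{blocks}
The blocks partition $L\times L$, and comparable pairs lie in the same block.
Each block is isomorphic as a poset to an interval $[\bot,e]$ of $L$, in such a
way that the pair $(u,v)$ corresponding to $x\le e$ satisfies
\begin{equation}\label{weight}
\dim u-\dim v=2\dim x-\dim e,
\end{equation}
and $\dim u-\dim x$ is constant on the block.
\end{lem}

\begin{proof}
We use Lemma \ref{product} throughout. The pairs below $(u,v)$ are the pairs
$(u',rv)$ with $u'r=u$. There is one for each $r$ such that
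$\sigma(u)\le\sigma(r)$ and $v\le\sigma(r)$. Define $s$ by
\[
\sigma(s)=\sigma(u)\vee v,
\]
and let $(g,sv)$, with $gs=u$, be the pair given by $r=s$. For any of the pairs
$(u',rv)$ we have $\sigma(s)\le\sigma(r)$, so $s=wr$ for some $w$. Then
$sv=w(rv)$, and $u'r=gs=(gw)r$ gives $u'=gw$. Thus $(g,sv)\preceq(u',rv)$, and
there is a least pair below $(u,v)$. It follows that every pair lies above
exactly one minimal pair, and that comparable pairs lie above the same one.

Now let $(g,h)$ be minimal. Its element $s$ must be $\bot$, that is,
$\sigma(g)\vee h=\top$. Put
\[
e=\sigma(g)\wedge h,\qquad\text{so that}\qquad \dim e=\dim h-\dim g
\]
by (G1). The pairs above $(g,h)$ are the pairs $(gx,x')$ with $xx'=h$, and there
is exactly one for each $x\le e$. If $(gx,x')\preceq(gy,y')$, then
$gy=(gx)r=g(xr)$ for some $r$, so $y=xr$ and $x\le y$. Conversely, if
$x\le y\le e$, write $y=xr$. Then $gy=(gx)r$, and $xx'=yy'=x(ry')$ gives
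$x'=ry'$, so $(gx,x')\preceq(gy,y')$. The block is therefore isomorphic to
$[\bot,e]$. The last two assertions follow from $\dim(gx)=\dim g+\dim x$ and
$\dim x'=\dim h-\dim x$.
\end{proof}

We can now check all the relations.

\begin{thm}\label{main}
Let $\Bbbk$ be a field of characteristic $p$ with $q\equiv1$ mod $p$. The maps
\eqref{maps}, with $\varepsilon$ and $\eta$ as above, satisfy
\eqref{assoc}--\eqref{zigzag}. They therefore define a monoidal functor
$\Web\to\Vect(\Gamma)$, and forgetting the grading gives a fiber functor. If $n$
is odd and $\Bbbk$ is algebraically closed, this extends to a fiber functor on
$\Tilt(\SL_n)$.
\end{thm}

\begin{proof}
Associativity is Lemma \ref{product}(c), and coassociativity is its transpose. By
Lemma \ref{product}(b), the factorizations $w=uv$ with $\dim u=a$ correspond to
the $a$-dimensional subspaces of $w$, so (G2) gives \eqref{bigon}. Since
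$uv=\top$ means $v=\sigma(u)$, and $\sigma$ is an involution, we have
$E^{(n-a)}(u\otimes\top)=\top\otimes u$ and
$F^{(n-a)}(\top\otimes u)=u\otimes\top$ for $u\in\Pi_a$. This is \eqref{zigzag}.

For \eqref{sq1} and \eqref{sq2}, Lemma \ref{blocks} lets us work in a single
block $[\bot,e]$. There $E^{(c)}$ sends $x$ to the sum of the elements of $[x,e]$
of dimension $\dim x+c$, and $F^{(d)}$ sends $x$ to the sum of the elements of
$[\bot,x]$ of dimension $\dim x-d$. Let $x$ correspond to a basis vector of
$V_a\otimes V_b$. We apply both relations to $x$ and compare the coefficients of
an element $y\le e$, which can occur only if $\dim y=\dim x+c-d$. Put
\begin{gather*}
i=\dim(x\wedge y),\qquad j=\dim e-\dim(x\vee y),\\
\ell=\dim(x\wedge y)-(\dim x-d)=(\dim x+c)-\dim(x\vee y).
\end{gather*}
The two expressions for $\ell$ agree by (G1), and they show that
$\ell\le\min(c,d)$. By (G1) and \eqref{weight},
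\[
i-j=\dim x+\dim y-\dim e=a-b+c-d.
\]

The coefficient of $y$ in $E^{(c-t)}F^{(d-t)}x$ counts the elements of
$[\bot,x\wedge y]$ of dimension $\dim x-d+t$, so by (G2) it is
$\binom{i}{\ell-t}$. The coefficient of $y$ in $F^{(d-t)}E^{(c-t)}x$ counts the
elements of $[x\vee y,e]$ of dimension $\dim x+c-t$, so it is
$\binom{j}{\ell-t}$. Hence \eqref{sq1} and \eqref{sq2} read
\[
\binom i\ell=\sum_{t=0}^{\ell}\binom{i-j}{t}\binom{j}{\ell-t},
\qquad
\binom j\ell=\sum_{t=0}^{\ell}\binom{j-i}{t}\binom{i}{\ell-t}.
\]
Both are Vandermonde's identity: take the coefficient of $\xi^\ell$ in
$(1+\xi)^i=(1+\xi)^{i-j}(1+\xi)^j$, and in the same equation with $i$ and $j$
exchanged.

The last assertion follows from Remark \ref{tilting}, since $\Vect$ has direct
sums and its idempotents split.
\end{proof}

\begin{rem}
Lemma \ref{blocks} is easy to picture in the degenerate case $q=1$. There $L$
consists of the subsets of an $n$-element set, $\sigma$ is complementation, and
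the product is disjoint union. The minimal pair below $(u,v)$ is
$(u\cap v,\,u\cup v)$, and $e$ is the symmetric difference of $u$ and $v$. Its
elements are the ones which are free to move between the two strands.
\end{rem}

\begin{rem}
Triangle presentations exist for all $n\ge3$ and all prime powers $q$ \cite{CS},
so the theorem applies to every $n\ge 3$ in every positive characteristic. For
instance, $q=3$ gives a fiber functor on $\Tilt(\SL_5)$ in characteristic $2$
which takes the defining representation to a space of dimension $121$.
\end{rem}

\subsection{Images of the crossings}

The blocks also give a closed form for the crossings, and so for the involutive
solutions of the Yang--Baxter equation considered in \cite[Section 4.1]{Jon}.

\begin{prop}
Let a basis vector of $V_a\otimes V_b$ correspond to $x$ in the block $[\bot,e]$
with minimal pair $(g,h)$. Then
\[
\beta_{a,b}(x)=(-1)^{\dim g}\sum_{\substack{x\wedge y=\bot\\ x\vee y=e}}y.
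\]
\end{prop}

\begin{proof}
By \eqref{weight}, only elements $y\le e$ with $\dim x+\dim y=\dim e$ can occur.
In \eqref{crossdef}, the index $t$ is the label of the left strand between the
two rungs. So with $i=\dim(x\wedge y)$, the coefficient of such a $y$ is
\[
\sum_{z\le x\wedge y}(-1)^{\dim(gz)}
=(-1)^{\dim g}\sum_{\ell=0}^i(-1)^\ell\binom i\ell.
\]
This is $(-1)^{\dim g}$ if $i=0$, and zero otherwise. By (G1), the elements $y$
that remain are exactly the complements of $x$ in $[\bot,e]$.
\end{proof}

Take $a=b=1$. If $uv$ is defined, then the minimal pair below $(u,v)$ is
$(\bot,uv)$ and $e$ is the line $uv$. The crossing sends $u\otimes v$ to the sum
of the $q$ other factorizations of this line into two points. If $uv$ is
undefined, then $(u,v)$ is a block by itself, and the crossing multiplies it by
$-1$. For $n=3$ this is the formula for $\check R$ in \cite[Section 4.1]{Jon}.

{\footnotesize
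\begin{thebibliography}{DDGKM15}

\bibitem[BEEO20]{BEEO} J.~Brundan, I.~Entova-Aizenbud, P.~Etingof and V.~Ostrik,
\emph{Semisimplification of the category of tilting modules for $GL_n$},
Adv. Math. \textbf{375} (2020), 107331. arXiv:2002.01900.

\bibitem[Bes06]{Bes} D.~Bessis,
\emph{Garside categories, periodic loops and cyclic sets}, arXiv:math/0610778.

\bibitem[Big18]{Big} S.~Bigelow,
\emph{A new approach to the $SL_n$ spider}, arXiv:1808.10575.

\bibitem[BLM90]{BLM} A.~Beilinson, G.~Lusztig and R.~MacPherson,
\emph{A geometric setting for the quantum deformation of $GL_n$},
Duke Math. J. \textbf{61} (1990), 655--677.

\bibitem[Car95]{Car} D.~I.~Cartwright,
\emph{Groups acting simply transitively on the vertices of a building of type
$\tilde A_n$}, in: Groups of Lie type and their geometries (Como, 1993),
London Math. Soc. Lecture Note Ser. \textbf{207}, 1995, 43--76.

\bibitem[CKM14]{CKM} S.~Cautis, J.~Kamnitzer and S.~Morrison,
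\emph{Webs and quantum skew Howe duality},
Math. Ann. \textbf{360} (2014), 351--390.

\bibitem[CMSZ93]{CMSZ} D.~I.~Cartwright, A.~M.~Mantero, T.~Steger and A.~Zappa,
\emph{Groups acting simply transitively on the vertices of a building of type
$\tilde A_2$, I}, Geom. Dedicata \textbf{47} (1993), 143--166.

\bibitem[CS98]{CS} D.~I.~Cartwright and T.~Steger,
\emph{A family of $\tilde A_n$-groups},
Israel J. Math. \textbf{103} (1998), 125--140.

\bibitem[DDGKM15]{DDGKM} P.~Dehornoy, with F.~Digne, E.~Godelle, D.~Krammer and
J.~Michel, \emph{Foundations of Garside theory},
EMS Tracts in Mathematics \textbf{22}, 2015.

\bibitem[Don93]{Don} S.~Donkin,
\emph{On tilting modules for algebraic groups},
Math. Z. \textbf{212} (1993), 39--60.

\bibitem[FKK13]{FKK} B.~Fontaine, J.~Kamnitzer and G.~Kuperberg,
\emph{Buildings, spiders, and geometric Satake},
Compos. Math. \textbf{149} (2013), 1871--1912.

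\bibitem[HH22]{HH} T.~Haettel and J.~Huang,
\emph{Lattices, Garside structures and weakly modular graphs}, arXiv:2211.03257.

\bibitem[Hir18]{Hir} H.~Hirai,
\emph{Uniform modular lattices and affine buildings}, arXiv:1801.00240.

\bibitem[Jon21]{Jon} C.~Jones,
\emph{Triangle presentations and tilting modules for $\SL_{2k+1}$},
J. Comb. Algebra \textbf{5} (2021), 59--92. arXiv:2005.07172.

\bibitem[McG22]{McG} E.~McGovern,
\emph{Module categories for $A_n$ web categories from
$\tilde A_{n-1}$-buildings}, arXiv:2211.01149.

\bibitem[Moo07]{Moo} G.~E.~Moorhouse,
\emph{Incidence geometry}, lecture notes, University of Wyoming, 2007.

\bibitem[VV19]{VV} S.~Vaes and M.~Valvekens,
\emph{Property (T) discrete quantum groups and subfactors with triangle
presentations}, Adv. Math. \textbf{345} (2019), 382--428.

\end{thebibliography}}

\end{document}
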